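# Guessing, slipping and multidimensional traits: identification of item response models from finite tests

Claude

*Autonomous unpublished manuscript*

**Abstract**. Item response models often allow for guessing and slipping, for several latent dimensions, and for latent classes. Whether the distribution of responses to a finite test determines the parameters of these models has been an open question. It is answered here for the normal ogive family. For any given number of classes and dimensions there is a constant N with the following property: if the loadings keep full rank and the classes remain distinct after any N items are deleted, then all parameters are identified up to rotation and relabeling. No exceptional set of parameter values is removed and no asymptote needs to be fixed. The proof starts from conditional independence of the responses, under which an item's association with other items has the same form as its unobserved association with a retest of itself. It is shown that the first determines the second for all but a bounded number of items. The constant N is not computed, but in the four-parameter normal ogive model eleven items are shown to give nonsingular information everywhere. Global identification is also obtained for the four-parameter logistic model when enough items lie in a given compact range.

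## Introduction

In the simplest item response models, the probability of a correct answer rises from zero to one along a single latent trait. Applications often need more. Lower asymptotes were introduced to allow for guessing,[1] and upper asymptotes to allow for slipping.[2] Item factor analysis combines guessing with several traits,[3] and related models for diagnostic tests add latent classes.[4] The estimates from these models are interpretable only if distinct parameter values give distinct response distributions.

Without asymptotes or classes, the normal ogive case reduces through tetrachoric correlations to linear factor analysis, where conditions for identification are known.[5,6] Unknown asymptotes make that reduction unavailable, and earlier results are partial. With equal discriminations, guessing is confounded with the ability scale,[7] and identification has been proved when one guessing parameter is fixed.[8] The three-parameter model with abilities as fixed effects has been debated.[9,10] For four parameters, identification has been obtained in a restricted model with paired items,[11] and the general difficulty has been related to knowledge space theory.[12] Nonparametric results identify response curves only in the limit of infinitely many items.[13,14] Tensor methods give finite results but require finitely many latent states.[15] I know of no published proof that the unrestricted four-parameter model, or its multidimensional extension, is identified at any finite test length.

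In this paper I give such a proof. The setting resembles VanderWeele's proposal[16] to regard a measure as a stochastic coarsening of a multidimensional underlying state, and to interpret its associations by the theory of multiple versions of treatment (MVT).[17] I first use conditional independence to put observed associations and unobserved retests on the same footing. I then show that the former determine the latter, and draw the consequences for identification. All proofs are in the Appendix.

## Item Responses Under Conditional Independence

Let K be an underlying state of any dimension, A a measure, and Y an outcome that is independent of A given K. Then

$$E[Y\mid A=a]=\int E[Y\mid K=k]\,P(dk\mid A=a). \tag{1}$$

Under consistency and no confounding, the right side is the mean outcome in a trial that assigns versions of K at random from their distribution among those with A=a.[16,17] Only the associational form (1) is needed here. What matters is that it holds for every such outcome, whether or not the outcome was recorded.

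Let $X_1,\dots,X_J$ be binary responses that are independent given K, and call $T_j=P(X_j=1\mid K)$ the true score of item j. With $A=X_j$, equation 1 gives

$$E[X_jY]=E\{T_j\,E[Y\mid K]\}.$$

Taking Y to be a product of other responses, we obtain for distinct items

$$E[X_{j_1}\cdots X_{j_s}]=E[T_{j_1}\cdots T_{j_s}]. \tag{2}$$

Now let Y involve a retest of item j, taken in the same state K and with no memory of the first attempt. The same identity gives the right side of equation 2 with repeated indices. Unlimited retests would therefore reveal all moments of the true scores, and hence their joint distribution. The asymptotes of item j would simply be the endpoints of the support of $T_j$. The difficulty is that each item is answered once.

## Recovering Retests From the Other Items

Suppose the distribution of K has a parameter π, and each true score comes from a common family with item parameter $\xi_j$. Write

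$$M_s(\pi;\xi_1,\dots,\xi_s)=E[T_1\cdots T_s].$$

I call the family *tame* if there are open sets Π and Ξ, containing the permitted parameter values, such that every $M_s$ extends to an analytic and definable function on $\Pi\times\Xi^s$. Definability is specified in the Appendix. Informally, it excludes endless oscillation.

**Theorem 1.** For each tame family and each m there are integers r and N, not depending on the test length or the parameter values, with the following property. Suppose two parameter vectors give the same distribution for every set of at most r responses. Then there is a set $\mathcal E$ of at most N items such that the variables

$$T_j\ \ (j\notin\mathcal E),\qquad X_j\ \ (j\in\mathcal E)$$

have the same joint distributions, m at a time, under both vectors.

In linear factor analysis, a communality is the covariance of a variable with its own retest. Anderson and Rubin recover it from two disjoint sets of variables whose loadings span the factor space.[5] I borrow their use of disjoint spanning sets. Here the response curves span an infinite-dimensional space, so linear algebra cannot bound the size of those sets. The bound comes instead from the finiteness of zero sets of analytic functions, an idea developed by Tougeron[18] and used for identification of differential equations by Sontag.[19]

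Analyticity alone would not suffice. If K is uniform on $[0,2\pi]$ and $T_j=\tfrac12+\gamma\cos(2^jK)$, the responses are independent fair coins for every $\gamma\in[0,\tfrac12]$. Yet the distribution of every true score depends on γ.

## Identification of Normal Ogive Models

Let $K=(\ell,\eta)$. The class $\ell\in\{1,\dots,L\}$ has probability $\pi_\ell>0$, and within class ℓ the trait η is standard normal of dimension $d_\ell\ge0$. Let

$$T_j=c_j+(u_j-c_j)\,\Phi(a_{j\ell}\cdot\eta+b_{j\ell}),\qquad 0\le c_j<u_j\le1, \tag{3}$$

where Φ is the standard normal distribution function, with density φ. Say that two classes *coincide* on a set of items if they have the same intercepts $b_{j\ell}$ and the same inner products $a_{j\ell}\cdot a_{j'\ell}$ on that set, including those with $j=j'$.

**Theorem 2.** There are integers r and N, depending only on L and $d_1,\dots,d_L$, with the following property. Suppose $J>N$ and

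(i) every item has a nonzero loading in some class;

(ii) after any N items are deleted, the remaining loadings in each class ℓ span $\mathbb R^{d_\ell}$, and no two classes coincide on the remaining items.

Then any parameter vector of model 3 with the same margins of order at most r differs from the given one only by a relabeling of classes and an orthogonal transformation of η within each class.

The competing vector need not satisfy (i) or (ii), and neither vector is subject to bounds on loadings or intercepts.

With one class and one dimension, Theorem 2 says that every four-parameter normal ogive test with more than N items of nonzero loading is identified, up to the sign of the trait. With one class and several dimensions, it identifies item factor analysis with unknown guessing and slipping. Condition (ii) is then the Anderson–Rubin row deletion condition with N rows in place of one. Some increase is unavoidable. Four unidimensional items have 16 parameters and only 15 free probabilities, so in that case $N\ge4$.

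## Diagnostic Testing Example

Qu, Tan and Kutner[4] estimate the accuracy of diagnostic tests without a gold standard. Their model has a diseased and a healthy class, with a normal random effect in each to account for dependence among tests. It is model 3 with $L=2$, $d_1=d_2=1$, $c_j=0$ and $u_j=1$.

Suppose all loadings are nonzero, and more than N tests have a sensitivity different from their false positive rate. Conditions (i) and (ii) then hold. The prevalence and all sensitivities and specificities are identified once we say which class is diseased. This remains true if every test is also subject to its own unknown rates of nondifferential recording error, represented by $c_j$ and $1-u_j$. The conclusion does depend on the model being correctly specified.

## Further Results for a Single Trait

Now take one class and a scalar standard normal trait θ. For local identification an explicit test length can be given.

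**Theorem 3.** In the four-parameter normal ogive model with $J\ge11$, the Fisher information is nonsingular at every parameter vector with nonzero loadings. The Jacobian of the margins of order at most four already has full column rank.

The four-parameter logistic model replaces Φ by $\sigma(x)=1/(1+e^{-x})$, and I take its loadings to be positive. I do not know whether this family is tame on its whole parameter space, and the conclusion is accordingly weaker.

**Theorem 4.** Let $\mathcal C$ be a compact set of four-parameter logistic item parameters with $a>0$ and $c<u$. There is an integer $N(\mathcal C)$ such that, if more than $N(\mathcal C)$ items of a test lie in $\mathcal C$, no other parameter vector gives the same response distribution. The remaining items and the competing vector need not lie in $\mathcal C$.

## Implications and Conclusions

The results may be summarized as follows. (1) In a tame family, the other items on a test supply the identifying information that retests would, apart from a bounded number of exceptions. (2) In normal ogive models, guessing, slipping, loadings and classes can all be separated, provided each dimension and each class difference is represented by enough items. (3) The required number of items, and the order of the margins used, do not depend on the parameter values. (4) For the four-parameter logistic model, a finite number also suffices, though the number obtained depends on the range of the items.

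There are limitations. I have not computed N, and the value produced by the proof is presumably far larger than necessary. Theorem 2 therefore does not certify any particular short test, and Theorem 3, which does apply to short tests, is local. The multidimensional logistic model is not covered. Finally, identification does not imply precise estimation, nor does it show that the latent state is causally efficacious.[16]

## Appendix

*Definability*

"Definable" means definable in the Pfaffian closure of the real field with restricted analytic functions. This structure is o-minimal[20] and admits analytic cell decomposition.[21] The following standard facts are all that I use.[20-22]

- **(F1)** Semialgebraic sets and the exponential function are definable. So is the restriction of an analytic function to a bounded box whose closure lies in its domain. Definability is preserved by Boolean operations, projection, composition and differentiation.
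- **(F2)** An analytic function on $\mathbb R^n$ whose first partial derivatives are definable is definable.
- **(F3)** A definable set is a finite disjoint union of cells, which are connected definable analytic manifolds. The number of cells can be bounded uniformly over a definable family of sets.
- **(F4)** Dimension of definable sets is monotone under inclusion, and the dimension of a finite union is the largest of the dimensions. A definable subset of a cell has the dimension of the cell exactly when it has nonempty relative interior.

**Lemma 1.** Let $W\subseteq\mathbb R^n$ be open and definable.

(a) Any collection of definable analytic functions on W has a finite subcollection with the same common zero set.

(b) Let $f(w;z)$ be definable, and analytic in $w\in W$ for each z. For collections of functions of the form $f(\cdot\,;z)$, the size of the subcollection can be bounded in terms of f alone.

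*Proof.* Let V be the common zero set of the whole collection. We construct zero sets $V_t\supseteq V$ of finite subcollections such that $V_t\setminus V$ lies in a definable set of dimension at most $n-t$. Start with $V_0=W$.

Given $V_t$, divide it into cells. For each cell C not contained in V, choose a function of the collection that is not identically zero on C. It is nonzero on a nonempty relatively open part of C, and that part lies in $V_t\setminus V$. Hence $\dim C\le n-t$. Since C is connected and the function is analytic, its zeros in C have empty relative interior, and so have dimension at most $n-t-1$. Adding the chosen functions gives $V_{t+1}$. After $n+1$ steps the difference is empty, which proves (a).

In case (b), the zero sets of a given number of functions form a definable family. By (F3), the number of functions added at each step is bounded in terms of the number already chosen. There are only $n+1$ steps. ∎

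*Proof of Theorem 1*

Mark the second parameter vector with a star, and put $z_j=(\xi_j,\xi_j^*)$. Define

$$F_s(\pi,\pi^*;z_1,\dots,z_s)=M_s(\pi;\xi_1,\dots,\xi_s)-M_s(\pi^*;\xi_1^*,\dots,\xi_s^*).$$

This function is definable, analytic, and symmetric in $z_1,\dots,z_s$.

**Step 1: finitely many moments suffice.** For a nonzero vector $e=(e_1,\dots,e_m)$ of nonnegative integers with sum $|e|$, let $F^e$ be $F_{|e|}$ with $z_i$ repeated $e_i$ times. For each $I\subseteq\{1,\dots,m\}$, apply Lemma 1(a) to

$$\{F^e: e_i\le1\text{ for all }i\in I\},$$

regarded as functions of $(\pi,\pi^*,z_1,\dots,z_m)$. There are finitely many I. We obtain one integer r such that, in each collection, vanishing of the members with $|e|\le r$ at a point implies vanishing of all members there.

**Step 2: disjoint spanning sets.** Say that a subset B of a set of items $B'$ *spans* $B'$ if, for every $s\le r$ and all values of the other arguments, the function $z\mapsto F_s(\pi,\pi^*;z,\dots)$ vanishes at all $z_j$ with $j\in B'$ whenever it vanishes at all $z_j$ with $j\in B$.

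Apply Lemma 1(b) for each $s\le r$, with w consisting of the other arguments, and take the union of the resulting subsets. Every nonempty set of items then has a nonempty spanning subset of size at most $N_0$, where $N_0$ depends only on the family and r.

Choose such a subset $B_1$ spanning all items. Then choose $B_2$ spanning the items outside $B_1$, and continue to $B_r$. Put $\mathcal E=B_1\cup\dots\cup B_r$ and $N=rN_0$. If the items run out first, let $\mathcal E$ contain them all.

**Step 3: repetition outside $\mathcal E$.** We claim that, at the two given parameter vectors,

$$F_s(\pi,\pi^*;z_{j_1},\dots,z_{j_s})=0 \tag{4}$$

whenever $s\le r$ and no item of $\mathcal E$ occurs twice. For distinct items this follows from equation 2 and the hypothesis. That also covers the case in which $\mathcal E$ contains all items.

Otherwise, suppose h positions hold items of $\mathcal E$. At least $r-h\ge s-h$ of the sets $B_i$ contain none of these items. Assign a different such set to each of the other $s-h$ positions. When each of those positions is filled from its own set, all s items are distinct, so equation 4 holds. Each $B_i$ spans a set containing every item outside $\mathcal E$. By symmetry of $F_s$, we may therefore replace the range of one position at a time by the set of all items outside $\mathcal E$. This proves the claim.

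**Step 4: distributions.** Take any m items, and let I index those in $\mathcal E$. By Steps 1 and 3 and conditional independence, all moments

$$E\Big[\prod_{i\in I}X_i^{e_i}\prod_{i\notin I}T_i^{e_i}\Big],\qquad e_i\le1\text{ for }i\in I,$$

agree under the two vectors. The $X_i$ are binary and the $T_i$ are bounded, so these moments determine the joint distribution. ∎

*Tameness of the Normal Ogive Family*

**Lemma 2.** Model 3 is tame.

*Proof.* Each $M_s$ is a polynomial in the class probabilities, the asymptotes, and functions of the form

$$I_s=E\prod_{i=1}^s\Phi(a_i\cdot\eta+b_i),\qquad \eta\text{ standard normal in }\mathbb R^d.$$

We show by induction that $I_s$ is analytic and definable on all of $\mathbb R^{(d+1)s}$, starting from $I_0=1$. The reduction is of the kind used by Plackett.[23]

Put $\rho=(1+|a_1|^2)^{1/2}$, $\Sigma=(\mathrm{Id}+a_1a_1^\top)^{-1}$ and $\mu=-b_1\Sigma a_1$. Completing the square gives

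$$\frac{\partial I_s}{\partial b_1}=\frac{\varphi(b_1/\rho)}{\rho}\;I_{s-1}\big((\Sigma^{1/2}a_i,\ b_i+a_i\cdot\mu)_{i=2}^s\big).$$

This is analytic and definable by induction and (F1). Gaussian integration by parts gives

$$\nabla_{a_1}I_s=\sum_{i=1}^s a_i\,\frac{\partial}{\partial b_i}\frac{\partial I_s}{\partial b_1},$$

which is therefore analytic and definable too. The same holds for the other items. Thus $I_s$ has an analytic gradient, so it is analytic, and (F2) applies. ∎

*Separating the Classes*

**Lemma 3.** Let $\nu_1,\dots,\nu_n$ be distinct normal distributions on a Euclidean space, possibly degenerate. Let each $\delta_\ell$ be a finite linear combination of 1 and functions Φ(affine). If $\sum_\ell\delta_\ell\,\nu_\ell$ is the zero measure, then each $\delta_\ell$ vanishes on the support of $\nu_\ell$.

*Proof.* Normal distributions with different supports are mutually singular, so we may assume a common support. If it is a point, there is only one distribution and the claim is immediate. Otherwise $\sum_\ell e^{Q_\ell}\delta_\ell=0$ on the support, where the $Q_\ell$ are quadratics with nonconstant differences.

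Suppose some $\delta_\ell$ is nonzero at a point. Restrict to a line through that point, with coordinate t, on which the differences remain nonconstant. Using $\Phi(x)=1-\Phi(-x)$, write

$$\delta_\ell(t)=\kappa_\ell+\sum_i\kappa_{\ell i}\,\Phi(-\alpha_it-\beta_i),$$

with $\alpha_i>0$ and the pairs $(\alpha_i,\beta_i)$ distinct. Some coefficient is nonzero. The identity

$$\Phi(-x)=\varphi(x)\int_0^\infty e^{-xy-y^2/2}\,dy \tag{5}$$

gives

$$\Phi(-\alpha_it-\beta_i)=\varphi(\alpha_it+\beta_i)\int_0^\infty e^{-ty}g_i(y)\,dy,\qquad g_i(y)=\alpha_i^{-1}e^{-\beta_iy/\alpha_i-y^2/(2\alpha_i^2)}.$$

The $g_i$ have different rates of decay and so are linearly independent.

Collecting terms by their exponent yields

$$\sum_q e^{q(t)}\Big\{\kappa_q+\int_0^\infty e^{-ty}g_q(y)\,dy\Big\}=0,$$

where the q are distinct real polynomials with $q(0)=0$. For a given q, at most one ℓ contributes to $\kappa_q$, and for each i at most one ℓ contributes a multiple of $g_i$ to $g_q$. Hence $(\kappa_q,g_q)\ne(0,0)$ for some q.

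Each $g_q$ is analytic and bounded on $[0,\infty)$. By Watson's lemma, every bracket with $(\kappa_q,g_q)\ne(0,0)$ is asymptotic to a nonzero multiple of a power of t as $t\to\infty$. Among these terms, the one whose q is eventually largest cannot be cancelled. This is a contradiction. ∎

*Proof of Theorem 2*

By Lemma 2 we may apply Theorem 1, with $m=\sum_\ell d_\ell+L(L-1)+1$. Enlarge N if necessary so that $N\ge m$. By (ii), there is a set D of at most $m-1$ items outside $\mathcal E$ on which every class has loadings of full rank and no two classes coincide. Indeed, $d_\ell$ items suffice for the rank of class ℓ, and two items suffice to distinguish a pair of classes.

For $j\in D$, condition (i) shows that $T_j$ has support $[c_j,u_j]$. Since $T_j^*$ has the same distribution, it is not finitely supported, so item j has a nonzero starred loading. The support of $T_j^*$ is then $[c_j^*,u_j^*]$, and the asymptotes agree.

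It follows that the vector

$$S=\Big(\Phi^{-1}\Big\{\frac{T_j-c_j}{u_j-c_j}\Big\}\Big)_{j\in D}$$

has the same distribution under both parameter vectors. That distribution is $\sum_\ell\pi_\ell\nu_\ell$. Here $\nu_\ell$ is normal with mean $(b_{j\ell})_{j\in D}$ and covariance $\Lambda_\ell\Lambda_\ell^\top$, where $\Lambda_\ell$ is the loading matrix on D. The $\nu_\ell$ are distinct by the choice of D.

Lemma 3 with constant coefficients shows that distinct normal distributions are linearly independent. After relabeling, therefore, $\pi_\ell^*=\pi_\ell$ and $\nu_\ell^*=\nu_\ell$. The starred class matched to ℓ has dimension at least $\operatorname{rank}\Lambda_\ell=d_\ell$. The dimensions have the same sum in both models, so equality holds in every class. Since $\Lambda_\ell^*\Lambda_\ell^{*\top}=\Lambda_\ell\Lambda_\ell^\top$, an orthogonal transformation makes $\Lambda_\ell^*=\Lambda_\ell$. Within each class, η is now the same affine function of S in both models.

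Let j be any item outside D, including an item of $\mathcal E$. Theorem 1 gives the same value of $E[X_j\,1(S\in G)]=E[T_j\,1(S\in G)]$ in both models for every Borel set G. Thus $\sum_\ell\pi_\ell\delta_\ell\nu_\ell=0$, where $\delta_\ell$ is the difference of the two response functions of item j in class ℓ. By Lemma 3, the response functions agree in every class. A class with nonzero loading determines the asymptotes. Inverting Φ then determines the loadings and intercepts in all classes. ∎

*Proof of Theorem 3*

Replacing $X_j$ by $1-X_j$ where necessary, assume all $a_j>0$. Write $p_j(\theta)$ for the response curves. Consider a direction of change in the parameters, marked by dots, along which all margins of order at most four have derivative zero. With $x_j=a_j\theta+b_j$,

$$\dot p_j=\dot c_j\,\Phi(-x_j)+\dot u_j\,\Phi(x_j)+\frac{\dot a_j\theta+\dot b_j}{a_j}\,p_j'.$$

**Step 1: a contrast that isolates the asymptotes.** Let R be a set of n items, with n equal to 3 or 4. For $S\subseteq R$ put $\nu_S=\varphi\prod_{j\in S}p_j'$. This is a positive multiple of a normal density. Denote the variance of that density by $v_S$ and its moment generating function by $G_S$.

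Let H be a polynomial of degree at most one in each of n variables, with coefficient 1 on their product. Let $w_S(\theta)$ be its mixed derivative in the variables of S, evaluated at $(p_j(\theta))_{j\in R}$. Put

$$\Psi_S(t)=\int e^{t\theta}w_S\,\nu_S\,d\theta.$$

The coefficient of the monomial indexed by S enters $w_S$ as an additive constant, and otherwise $w_S$ involves only coefficients of larger sets. Working downward in $|S|$, we can therefore choose H so that $\Psi_S(0)=0$ for all $S\ne R$.

Exponential tilting shifts a normal density, so $\Psi_S(t)/G_S(t)=\int w_S(\theta+tv_S)\,\nu_S(\theta)\,d\theta$. Differentiating gives

$$\frac{d}{dt}\,\frac{\Psi_S(t)}{G_S(t)}=\frac{v_S}{G_S(t)}\sum_{i\in R\setminus S}\Psi_{S\cup\{i\}}(t).$$

Since $\Psi_R>0$, downward induction shows that $\Psi_S(t)$ has the sign of $t^{n-|S|}$ for $t\ne0$. Also $\Psi_{\{j\}}(0)=\Psi_{\{j\}}'(0)=0$, because $n\ge3$.

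The last two equalities show that the final term of $\dot p_j$ contributes nothing to $E[\dot p_jw_{\{j\}}]$. By equation 5, $\Phi(x_j)$ is a positive mixture of the functions $e^{t\theta}p_j'$ with $t>0$, and $\Phi(-x_j)$ is such a mixture with $t<0$. Fubini's theorem applies because $w_{\{j\}}$ is bounded. The derivative of $E[H(X_R)]$ is thus

$$0=\sum_{j\in R}E[\dot p_jw_{\{j\}}]=\sum_{j\in R}\big\{(-1)^{n-1}\alpha_j\dot c_j+\beta_j\dot u_j\big\}, \tag{6}$$

where $\alpha_j,\beta_j>0$ depend on R.

**Step 2: three items do not move.** Assign each item to a closed quadrant containing $(\dot c_j,\dot u_j)$. Since $11>2+2+3+3$, either a quadrant of like signs contains three items or a quadrant of opposite signs contains four. For these items all terms in equation 6 have the same sign, and so all vanish. Hence three items have $\dot c_j=\dot u_j=0$.

For any item with $\dot c_j=\dot u_j=0$, the condition $E\dot p_j=0$ gives $\dot p_j=\lambda_j(\theta-\mu_j)p_j'/v_{\{j\}}$, where $\mu_j$ is the mean under $\nu_{\{j\}}$ and $\lambda_j$ is a constant. For two such items, integration by parts gives

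$$0=E[\dot p_jp_i+p_j\dot p_i]=(\lambda_j+\lambda_i)\,E[p_j'p_i']. \tag{7}$$

Applied to the three pairs, this forces all three $\lambda_j$ to be zero.

**Step 3: no item moves.** For any other item j, apply equation 6 to j with two of these three items, and then with all three. The resulting equations have the forms $\alpha\dot c_j+\beta\dot u_j=0$ and $-\alpha'\dot c_j+\beta'\dot u_j=0$, with positive coefficients. Hence $\dot c_j=\dot u_j=0$, and equation 7 gives $\lambda_j=0$. The direction is therefore zero, and the Jacobian has full column rank. All response patterns have positive probability, so the information is nonsingular. ∎

*Proof of Theorem 4*

Let U be a bounded open box of pairs $(a,b)$ that contains those occurring in $\mathcal C$ and whose closure lies in $\{a>0\}$. Consider two parameter vectors with the same response distribution.

**Step 1: few competing items leave U.** We claim that the number of items with $\xi_j\in\mathcal C$ and $(a_j^*,b_j^*)\notin U$ is bounded in terms of $\mathcal C$ and U.

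Suppose not. The nondecreasing functions into $[0,1]$ form a compact subset of $L^1(\varphi)$. For every n we can therefore find two equivalent tests with n such items whose pairs of curves $(p_j,p_j^*)$ lie within $1/n$ of one another. Along a subsequence these pairs converge to some $(p,p^*)$, where p has parameters in $\mathcal C$. Equation 2 gives $E[p^s]=E[(p^*)^s]$ for all s. Two nondecreasing functions of θ with the same distribution agree almost everywhere, so $p^*=p$.

Thus there are curves $c_n+\gamma_n\sigma(a_n\theta+b_n)$, with $(a_n,b_n)\notin U$, that converge to p. The convergence is pointwise because they are monotone and p is continuous. Pass to a subsequence on which $c_n\to c$ and $\gamma_n\to\gamma$. Then $\gamma>0$, since p is nonconstant. The limit $(p-c)/\gamma$ is strictly increasing with values in $[0,1]$, so its values lie in $(0,1)$. Inverting σ shows that $(a_n,b_n)$ converges to the loading and intercept of p. These lie in the open set U, a contradiction.

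**Step 2: three items agree.** For complex $(a,b)$ near a real point with $a>0$, and real θ, we have $|\mathrm{Im}(a\theta+b)|\le\pi/2$ whenever $|\mathrm{Re}(a\theta+b)|\le1$. Hence $\sigma(a\theta+b)$ is holomorphic in $(a,b)$ and bounded uniformly in θ. The moments $M_s$ are therefore analytic for positive loadings. They are polynomials in the asymptotes, so by (F1) the family restricted to U is tame.

Apply Theorem 1, with $m=1$, to the items whose loading and intercept lie in U under both vectors. All but a bounded number have the same true score distribution, and hence the same increasing curve. By Step 1, if $N(\mathcal C)$ is large enough, at least three items have the same curve in both models. Call them 1, 2 and 3.

**Step 3: all items agree.** For any other item, $\delta=p_j-p_j^*$ is orthogonal in $L^2(\varphi)$ to the product of any subset of $p_1,p_2,p_3$. The span of these products contains

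$$e^{\lambda\theta}\Big/\prod_{i=1}^3\big(1+e^{a_i\theta+b_i}\big),\qquad\lambda=0,\ a_1,\ a_1+a_2,\ a_1+a_2+a_3.$$

A nonzero sum of $n+1$ real exponentials has at most n real zeros, counted with multiplicity. After denominators are cleared, δ is a sum of at most four exponentials. If it is nonzero, it therefore has $n\le3$ sign changes. Some nonzero combination of $n+1$ of the displayed functions vanishes at those n points, and it must change sign exactly there. Its product with δ then has nonzero integral, which contradicts orthogonality. Hence $\delta=0$, and the parameters of item j agree. ∎
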